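# On the exact velocity exponent of long-range depinning transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an elastic interface whose kernel decays as $1/r^{d+\sigma}$, the velocity exponent $\beta$ is believed to be the same for cuspy and smooth pinning whenever $\sigma>0$. We compute $\beta$ in the discrete model of Kolton and Jagla, taken with equally spaced wells and random offsets, for $0<\sigma<\min(1,d/2)$. An unstable site jumps at a rate equal to its excess force raised to a power $\alpha$, with $\alpha=0$ for cuspy and $\alpha=1/2$ for smooth pinning. We prove upper and lower bounds on the velocity that match up to logarithms and give $\beta=\max\{1,\,1+\alpha-\sigma/(d-\sigma)\}$. In this range the two kinds of pinning share their exponent exactly when $\sigma\ge d/3$. Below that value they have no common critical region, and the smooth exponent rises continuously to its fully coupled value $3/2$.

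## I. Introduction

Domain walls, crack fronts, contact lines and charge density waves stay pinned by disorder until the drive exceeds a threshold $f_c$. Above it they slide with velocity $v\sim(f-f_c)^\beta$ [1,2]. For a kernel decaying as $1/r^{d+\sigma}$, renormalization group theory predicts $\beta=1$ throughout the mean-field range $0<\sigma<d/2$. The fully coupled model is an exception, with $\beta=1$ for cuspy potentials and $\beta=3/2$ for smooth ones [3]. The usual explanation is that, away from this limit, the jerky motion of other sites hides the slow escape from a smooth well [1,4].

Kolton and Jagla [5] examined how these statements fit together. They replaced the potential by narrow wells and encoded its shape in a jump rate. From simulations they concluded that both shapes give the same $\beta$ for every $\sigma>0$, within a critical region of width $\sim\sigma^2$. Related work found shape-dependent exponents for a particle driven by mechanical noise [6] and for yielding [7], while retaining universality for depinning with $\sigma>0$ [7]. Does the common critical region really survive for all $\sigma>0$? If not, where does it close, and what is the exponent beyond that point?

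In this paper we answer these questions rigorously for equally spaced wells. The central step is a sharp bound on how much a weakly unstable site is accelerated by the avalanche it belongs to.

We use several known ideas. Periodic pinning is related to sandpiles [8], and sandpiles to spanning trees [9]. Our explorations combine this correspondence with the live-edge coupling of Ref. [10] and the edge ordering of Ref. [11]. The martingale in Appendix A is a form of that in Ref. [12], and related avalanche estimates appear in Ref. [13].

## II. Generalities of the model

Sites lie on a periodic $d$-dimensional lattice of side $L$. The couplings are $G_{ij}=c_L|i-j|^{-d-\sigma}$, with $G_{ii}=0$ and $\sum_jG_{ij}=1$. We write $G(i,X)=\sum_{j\in X}G_{ij}$.

Site $i$ occupies a well $u_i\in\phi_i+\mathbb Z$, where the offsets $\phi_i$ are independent and uniform on $[0,1)$. This is our one change to the model of Ref. [5], whose wells have random spacings. Absorbing the local threshold into $f$, the *overshoot* is

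$$x_i=f+(\mathcal Lu)_i,\qquad \mathcal Lu=Gu-u. \tag{1}$$

A site with $x_i\le0$ is stable. Otherwise it jumps to its next well at rate $x_i^\alpha$.

We use two equivalent constructions. In the first, each well carries a unit exponential *clock*, and is left when the integrated rate reaches that value. In the second, each site carries a unit-intensity set of Poisson points $(t,\rho)$, and jumps at time $t$ if its rate exceeds $\rho$. Both obey the no-passing rule [14]. A bound on $v$ means an almost sure bound on every limit point of $u_i(t)/t$.

**Theorem.** *Let $0<\sigma<\min(1,d/2)$ and $0\le\alpha<1$, and put*

$$\theta=\frac{\sigma}{d-\sigma},\qquad \beta=\max\{1,\,1+\alpha-\theta\}. \tag{2}$$

*There are a constant $C$ and a number $f_c$, the latter independent of $\alpha$, such that for each small $\Delta f=f-f_c>0$,*

$$|\ln\Delta f|^{-C}\,\Delta f^{\beta}\le v\le|\ln\Delta f|^{C}\,\Delta f^{\beta}$$

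*with probability tending to one as $L\to\infty$.*

The following picture motivates Eq. (2) but is not used in the proof. A burst of extent $R$ contains $R^{2\sigma}$ jumps in $R^\sigma$ generations, and raises the forces around it by $\eta=R^{\sigma-d}$. Along a chain of triggerings, a fraction $R^{-\sigma}=\eta^\theta$ of the sites then have overshoot as small as $\eta$, and these wait a time $\eta^{-\alpha}$. With the cutoff $\eta\sim\Delta f$, the mean wait is $\max(1,\Delta f^{\theta-\alpha})$. Advancing by one well takes $1/\Delta f$ generations.

## III. Organization of the paper

We first study a periodic sample of side $\ell$, with $N=\ell^d$ and $\Lambda=\ln\ell$. Its threshold is the supremum of the forces that admit a stable configuration. Let $f_\ell$ be a median of this threshold. It does not depend on $\alpha$. Also $-1\le f_\ell\le0$, since $u=\phi$ is stable at $f=-1$ and $\sum_ix_i=Nf$.

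We write $a\lesssim b$ for $a\le\Lambda^Cb$, where $C$ may change from line to line. A statement holds *almost always* if, for each $k$, its constants can be chosen so that it fails with probability at most $e^{-\Lambda^k}$ for large $\ell$. Polynomially many such statements hold simultaneously. The counts below are bounded by powers of $N$, so exceptional events add negligible terms to their expectations. We omit those terms.

**Proposition.** *Let $\ell^{-\sigma/2}\le\varepsilon\le\ell^{-\sigma/4}$, $f=f_\ell+\varepsilon$ and $u(0)=\phi$. There is an integer $H$, with $5\le H\lesssim1$, such that almost always:*

*(a) $u\ge4$ everywhere after a time $T_-\lesssim\varepsilon^{-\beta}$, even if sites are frozen on reaching height $H$;*

*(b) $u<H$ everywhere up to a time $T_+\gtrsim\varepsilon^{-\beta}$.*

Section IV A describes the pinned states. Sections IV B and IV C prove the Proposition, and Section IV D deduces the Theorem. Section V discusses the critical region, and Section VI concludes. Supporting estimates are proved in the appendices.

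## IV. Results

### A. Pinned states and spanning forests

Take $\ell^{-\sigma}\le\mu\le1$ and put $A=(1+\mu)I-G$ and $g=A^{-1}$. Under the force $h_i-\mu u_i$, a configuration is stable when its *slack* $s=Au-h$ is nonnegative. Stable configurations satisfy $u\ge gh$ and are closed under pointwise minima, so there is a lowest one, $u[h]$.

Let $\mathcal R$ be the set of $s\ge0$ for which the sites can be ordered so that

$$s_i<\mu+G(i,\{\text{earlier sites}\}). \tag{3}$$

Add a sink $\partial$ with $G_{i\partial}=\mu$. The *forest* assigns a parent $p(i)$ to each site, without cycles, with probability proportional to $\prod_iG_{ip(i)}$. Roots are the sites with parent $\partial$. The *line* of a site is its path to its root, and its depth is the number of sites on that line. Let $V_i$ count the descendants of $i$, including $i$.

Give each site an independent uniform label $q_i\in[0,1]$. Regard each ordered pair $(i,j)$ as a segment $[0,1]$ carrying weight $G_{ij}\,dq$. The *point* of $i$ is the position $q_i$ on the segment $(i,p(i))$.

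An *exploration* scans segments $(i,j)$ for which $j$ is the sink or is already discovered. Its rule may depend on everything found so far. Site $i$ is discovered when its point is scanned.

**Lemma 1.** *In any exploration, the weights $s_i$ scanned on the segments of $i$ up to its discovery form a uniform vector in $\mathcal R$. For fixed $h$, the slack of $u[h]$ is also uniform in $\mathcal R$.*

*Proof.* First let the sites choose their points independently, uniformly by weight, with cycles allowed. A point not yet found is uniform on the unscanned weight. Equivalently, one may draw independent uniform $s_i\in[0,1+\mu]$ in advance and discover $i$ when weight $s_i$ has been scanned. The exploration reaches every site exactly when there is no cycle, and also exactly when $s\in\mathcal R$. Conditioning on this event proves the first claim. The matrix-tree theorem then gives $\operatorname{vol}\mathcal R=\det A$.

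If the slack of $u[h]$ were outside $\mathcal R$, some nonempty set $X$ would have $s_i\ge\mu+G(i,X^c)$ for all $i\in X$. Then $u[h]-1_X$ would be stable, a contradiction. The map $\phi\mapsto s$ is injective and piecewise affine with Jacobian $\det A$, so it fills $\mathcal R$ uniformly. ∎

We may therefore couple $u[h]$ to a forest through any exploration we choose. The next three lemmas are proved in Appendices A and B.

**Lemma 2.** *Almost always:*

*(a) Every tree has $\lesssim r^{2\sigma}$ sites in every cube of side $r$. In particular the forest is "thin": $G(i,\mathcal T^c)\ge\kappa$ for every site $i$ and tree $\mathcal T$, with $\kappa\gtrsim1$.*

*(b) $\sum_jG_{ij}\operatorname{depth}(j)\gtrsim1/\mu$ for every $i$.*

*(c) Every site has $\lesssim n^2$ descendants within $n\ge1$ generations.*

Now explore a single tree $\mathcal T$ from its root by asking questions "$p(i)=j$?", with $j$ discovered. Let $\mathcal F$ record the answers so far and the labels found. A discovered site $a$ is *fresh* if no question "$p(i)=a$?" has been asked.

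**Lemma 3.** *For an unasked pair with $j$ discovered,*

$$\mu\,\mathbb E[V_i1_{p(i)=j}\mid\mathcal F]=G_{ij}\,\mathbb P(i\notin\mathcal T\mid\mathcal F). \tag{4}$$

*Almost always, for every fresh $a$ and every $k>0$,*

$$\kappa/2\le\mu\,\mathbb E[V_a\mid\mathcal F]\le2,\qquad \mathbb E[\min(V_a,k^2)\mid\mathcal F]\lesssim k. \tag{5}$$

**Lemma 4.** *There is $D\lesssim1$ such that, for each fixed $h$, almost always $|u_i[h]-(gh)_i+f_\ell/\mu|\le D$ for all $i$.*

### B. Lower bound on the velocity

Put $\mu=\varepsilon/(D+2)$. We use an exploration to define a schedule that advances $u[0]$ by one well at every site.

At time $t_\partial=0$ all segments $(i,\partial)$ are scanned, which discovers the roots. A discovered site $j$ waits until a time $t_j$. It then jumps, and all segments $(i,j)$ are scanned. Ties are broken in a fixed order.

For a waiting site $i$, let $y_i(t)$ be the weight scanned after its point on segments $(i,j)$ with $j=\partial$ or $j$ in the tree of $i$. Its jump time is defined by

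$$\int_{t_{p(i)}}^{t_i}[\mu+y_i(t)]^\alpha\,dt=1. \tag{6}$$

Thus the wait $W_i=t_i-t_{p(i)}$ is at most $\mu^{-\alpha}$. Kicks from other trees are ignored, so each tree evolves on its own and Lemma 3 applies to it. Its waiting sites are fresh.

Let $n(t)$ be the mean number of waiting sites, and $m(t)$ the mean number that have not jumped. The latter are the descendants of the former, so Eq. (5) gives

$$\tfrac\kappa2\,n(t)\le\mu\,m(t)\le2n(t). \tag{7}$$

Fix $0\le t<t'$ and $\eta>0$. Call a site *weak* if it is discovered in $(t,t']$, is waiting at $t'$, and has $y_i(t')<\eta$.

**Lemma 5.** *For every $R\ge1$,*

$$\mathbb E\,\#\{\text{weak sites}\}\lesssim(\eta R^{d-\sigma})^{1/2}\,n(t)+R^{-\sigma}[m(t)-m(t')]. \tag{8}$$

*Proof.* Each weak site is a strict descendant of a unique site $a$ waiting at $t$. Fix $a$ and restrict all expectations to the event that it waits at $t$, whose probability we call $P_a$. Let $S_a\le V_a$ count its descendants that jump in $(t,t']$.

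We first bound the number of distant descendants. Stop at $t'$, or just after $\lfloor k^2\rfloor$ of these jumps if that is earlier. Let $X$ be the descendants of $a$ that have jumped, and $Y$ those that are waiting. Sites of $Y$ have disjoint sets of descendants. The triangle inequality along their lines therefore gives

$$\sum_{i\in Y}V_i\min\Big(1,\frac{|i-a|}r\Big)\le\sum_{j\in X}\ \sum_{l:\,p(l)=j}V_l\min\Big(1,\frac{|l-j|}r\Big).$$

Multiply by $\mu$ and take expectations. On the left use Eq. (5). On the right use Eq. (4), since membership of $j$ in $X$ is decided before its children are examined. For $\sigma<1$ we have $\sum_lG_{lj}\min(1,|l-j|/r)\le Cr^{-\sigma}$. Hence the number $Z_r$ of descendants waiting at $t'$ at distance at least $r$ satisfies

$$\mathbb E[Z_r;\,S_a\le k^2]\lesssim r^{-\sigma}\,\mathbb E\min(S_a,k^2). \tag{9}$$

Next we show that, for each site $i$,

$$\mathbb P(i\text{ is a weak descendant of }a,\ S_a>k^2)\le\frac\eta\kappa\,\mathbb P(S_a>k^2). \tag{10}$$

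Condition on the points of all other sites. The point of $i$ is then uniform on the segments that do not lead to its own descendants. We may assume $a$ is not one of these descendants.

Run the schedule on the tree of $a$ with $i$ and its descendants removed. The actual history agrees with this reduced history until $i$ jumps. The event on the left of Eq. (10) thus requires that, in the reduced history, $a$ waits at $t$ and $S_a>k^2$. It also requires the point of $i$ to lie in the last weight $\eta$ scanned by time $t'$. If instead the point leads to another tree, the reduced history is the actual one, and $S_a>k^2$ still holds. By thinness these alternatives have weight at least $\kappa$, which proves Eq. (10).

By Eqs. (5), (9) and (10), the shell $r\le|i-a|<2r$ contributes

$$\lesssim P_a\,(\eta r^d/k+kr^{-\sigma}).$$

Choose $k=(\eta r^{d+\sigma})^{1/2}$ and sum over dyadic $r<R$. For distances at least $R$, use Eq. (9) with $k=\infty$. Summing over $a$ gives Eq. (8). ∎

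We now bound the duration of the schedule. Fix $t_0\ge0$ and let $I=\int_{t_0}^\infty n(t)\,dt$, which is finite. For dyadic $\tau$ with $1\le\tau<\mu^{-\alpha}$, put $\eta=\tau^{-1/\alpha}$. There are no such $\tau$ when $\alpha=0$. Let $Q_\tau$ be the mean number of sites discovered after $t_0$ with $W_i>2\tau$. Then

$$I\le\mu^{-\alpha}n(t_0)+2m(t_0)+\sum_\tau2\tau Q_\tau. \tag{11}$$

Cut $(t_0,\infty)$ by a uniformly shifted grid of spacing $\tau$. By Eq. (6), a site with $W_i>2\tau$ is weak for the interval in which it is discovered. Apply Lemma 5 with $R^{d-\sigma}=\Lambda^{-2J}/\eta$ and average over the shift:

$$Q_\tau\le\Lambda^{C-J}[n(t_0)+I/\tau]+\Lambda^{C+2J}\eta^\theta m(t_0).$$

Here $C$ does not depend on $J$. If $R<1$ the bound is trivial, because $Q_\tau\le m(t_0)$.

There are $O(\Lambda)$ values of $\tau$. For large $J$, the terms proportional to $I$ on the right of Eq. (11) sum to at most $I/2$. Using Eq. (7) and $\theta<1$,

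$$I\lesssim m(t_0)\max_{\mu\le\eta\le1}\eta^{\theta-\alpha}=\mu^{1-\beta}m(t_0).$$

By Eq. (7) again, $\int_{t_0}^\infty m\,dt\lesssim\mu^{-\beta}m(t_0)$. Since $m$ decreases, it halves in a time $\lesssim\mu^{-\beta}$. Iterating from $m(0)=N$, almost always

$$\max_it_i\lesssim\mu^{-\beta}. \tag{12}$$

Finally we compare with the true dynamics. Suppose a set $X$ has jumped from $u[0]$. By Lemma 4, a waiting site has true overshoot

$$f+\mu u_i[0]-s_i+G(i,X)\ge\mu+[\mu+G(i,X)-s_i]\ge\mu+y_i.$$

Start at or above an integer translate of $u[0]$, and let $c$ be the largest clock of its wells. By induction along the schedule, site $i$ is past its well by time $ct_i$. Almost always $c\lesssim1$. Repeating this $O(D)$ times proves part (a) of the Proposition, provided $H$ is a large enough multiple of $D$.

### C. Upper bound on the velocity

Now put $\mu=\varepsilon$. *Mark* a site if one of its $H$ wells in $[0,H)$ has a clock below $(\ln2)/H$. The marks are independent, have probability $1/2$, and are independent of the offsets.

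A *ladder* is a sequence of configurations $b^0\le\dots\le b^M$ with two properties:

1. In each $b^n$, all overshoots are at most $\eta$ and all marked sites are stable.
2. Site $i$ is stable at $b_i^{n+1}$ when the other sites are at $b^n$.

Our ladders will have vertical extent $\lesssim1$, so for large $H$ an integer translate lies in $[1,H)$. Let $T_n$ be the first time at which $u\le b^n$ fails. The site that jumps at $T_{n+1}$ is unmarked. Its rate in that well was zero before $T_n$ and at most $\eta^\alpha$ afterwards. Therefore

$$T_M\ge M\eta^{-\alpha}(\ln2)/H. \tag{13}$$

To construct a ladder, put $\eta=2(D+3)\mu$. Take $h_i=\eta/2$ on marked sites and $h_i=-\eta/2$ elsewhere. Since $\sum_jg_{ij}^2\le C$ by Eq. (A1), Hoeffding's inequality gives $|gh|\le1$ almost always.

Explore by scanning all sink segments together up to a growing level $w\in[0,1]$. Whenever a root is found, scan all segments leading into its tree before continuing. The set $Y_w$ discovered by level $w$ is the union of the trees with root label at most $w$.

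The configuration $b(w)=u[h]+1_{Y_w}$ satisfies $Ab(w)\ge h+\mu w$. By Lemma 4 its overshoots obey

$$x_i\le f+\mu b_i-h_i\le\eta/2-h_i,$$

which is property 1. For $b^n=b(n\delta)$ with $\delta=1/M$, property 2 follows if

$$G(i,Y_{(n+1)\delta}\setminus Y_{n\delta})\ge\eta. \tag{14}$$

Take a cube of side $R\approx\mu^{-1/(d-\sigma)}$ around $i$, and $\delta\approx\Lambda^J\mu^{1-\theta}=\Lambda^JR^{2\sigma-d}$. Given the forest, each tree falls in a given window independently with probability $\delta$. Each has $\lesssim R^{2\sigma}$ sites in the cube.

For large $J$, Chernoff's bound shows that every window almost always contains at least $c\delta R^d$ sites of the cube. These exert a force at least $c'\delta R^{-\sigma}\approx c'\Lambda^J\mu$, proving Eq. (14). Thus $T_M\gtrsim\mu^{-(1+\alpha-\theta)}$.

Appendix C constructs a second ladder with $\eta=1$ and $M\gtrsim1/\mu$. The better of the two gives part (b).

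### D. The thermodynamic limit

We return to the lattice of side $L\gg\ell$. The force is $f_\ell+2\varepsilon$ for the lower bound and $f_\ell+\varepsilon/2$ for the upper bound. Time is divided into steps of length $T=T_-$ or $T_+$, respectively. We control the interface by slowly varying envelopes, in the spirit of Lipschitz percolation [15].

*Local comparison.* Around a site $e$, take a cube $Q$ of side $\ell$ and the concentric cube $Q'$ of half that side. Let $0\le\chi\le2H$ vanish at $e$, equal $2H$ outside $Q'$, and have slope $O(H/\ell)$.

Close $Q$ periodically. In each step run on it the process $a$ of the Proposition, using the Poisson points of the large system. Its offsets are $\phi\pm\chi$ modulo one, with the plus sign for the lower bound. Say that $e$ *succeeds* if the relevant part of the Proposition holds.

Let the envelope $\gamma$ vary by $O(\varepsilon^2)$ on $Q$. Put $U=a\mp\chi+k$ on $Q$ and $U=\gamma$ outside, where $k$ is an integer within $O(H)$ of $\gamma_e$. On success, for $i\in Q'$,

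$$(\mathcal LU)_i=(\mathcal L^{(\ell)}a)_i+(\mathcal L\gamma)_i+O(H\ell^{-\sigma}+\varepsilon^2). \tag{15}$$

Indeed the two kernels differ by $O(\ell^{-\sigma})$ in total, and $\sum_jG_{ij}|\chi_j-\chi_i|=O(H\ell^{-\sigma})$. The error is $o(\varepsilon)$. No-passing now gives two statements for a successful site.

- If $u\ge\gamma$ initially and $\mathcal L\gamma\ge-\varepsilon/4$, then $u_e\ge\gamma_e+1$ after the step. Take $k=\lfloor\min_Q\gamma\rfloor-1$.
- Put $K=H+5$. If $u\le\gamma-K$ initially and $\mathcal L\gamma\le\varepsilon/4$, then $e$ is not the first site to exceed $\gamma$ during the step. Take $k=\lceil\max_Q\gamma\rceil-K$.

In both cases $\chi$ maintains the ordering outside $Q'$, and Eq. (15) maintains it inside.

*Unfavourable offsets.* Call $e$ *bad* if, given the offsets, it fails with probability above $e^{-\Lambda^2}$. By Markov's inequality and the law of large numbers, bad sites have density at most $e^{-\Lambda^2}$, with probability tending to one as $L\to\infty$.

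Let $r$ be a large power of $\ell$. Average the indicator of the $r$-neighbourhood of the bad sites, in the maximum norm, over cubes of side $r$. The result $\rho$ equals one on bad sites and has spatial mean $\bar\rho\le\varepsilon^2$. Solve

$$\mathcal L\gamma^*=\pm6(\rho-\bar\rho).$$

By Eq. (A2) with $\mu\to0$, the slope of $\gamma^*$ is $O(r^{\sigma-1})$, so it is flat enough for Eq. (15).

We use envelopes $\gamma_n=\gamma^*+\psi_n$, where $\psi_n$ has modulus of continuity $\omega(y)=\ell^{-C}|y|^{\sigma/2}$. For large $C$, both $\mathcal L\psi_n$ and the variation of $\psi_n$ on $Q$ are $O(\varepsilon^2)$.

Above the lower envelope, a bad site with $u_e<\gamma_e+1$ has overshoot at least one. It misses its jump with probability at most $e^{-T}$. Below the upper envelope, a bad site with $u_e>\gamma_e-1$ is stable. Using these facts as the definition of success at bad sites, every site fails with probability at most $e^{-\Lambda^2}$ in each step.

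*Lower envelope.* Start from a constant $\psi_0$ with $\gamma_0\le u(0)$. Let $z_e=1$ on success and $z_e=0$ otherwise, and set

$$\psi_{n+1}(i)=\min_e[\psi_n(e)+z_e+\omega(i-e)].$$

Then $u(nT)\ge\gamma_n$. Only failures can make $\psi_{n+1}(i)$ smaller than $\psi_n(i)+1$. Hence $\max_i\mathbb Ee^{-\psi_n(i)}$ is multiplied in each step by at most $e^{-1}+\ell^Ce^{-\Lambda^2}\le e^{-1/2}$. Borel–Cantelli gives $v\ge1/(2T_-)$.

*Upper envelope.* Let $z_e=K$ on success. Otherwise let $z_e$ be the least integer $z\ge K$ such that $e$ has fewer than $z$ Poisson points below level $(z+1)^\alpha$ in the step. Since $\alpha<1$, we have $\mathbb P(z_e>z)\le e^{-z}$ for $z\ge\ell^C$. Starting from $\gamma_0\ge u(0)$, set

$$\psi_{n+1}(i)=\max_e[\psi_n(e)+z_e-\omega(i-e)].$$

A failing site cannot be the first to exceed $\gamma_{n+1}$ either, as it would need $z_e$ jumps at overshoot at most $z_e+1$. Thus $u(nT)\le\gamma_n$.

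Take $\vartheta=\ell^{-C}$ with $C$ large. By Cauchy–Schwarz, $\max_i\mathbb Ee^{\vartheta\psi_n(i)}$ is multiplied in each step by at most $e^{\vartheta K}+\ell^{C'}e^{-\Lambda^2/2}\le e^{2\vartheta K}$. Therefore $v\le2K/T_+$.

*The threshold.* We have shown

$$v(f_\ell+2\varepsilon)\gtrsim\varepsilon^\beta,\qquad v(f_\ell+\varepsilon/2)\lesssim\varepsilon^\beta.$$

Since $v$ increases with $f$, comparing these bounds for $\ell$ and $2\ell$ gives $|f_\ell-f_{2\ell}|\lesssim\ell^{-\sigma/2}$. Along powers of two, $f_\ell$ therefore converges to some $f_c$, with error $\lesssim\ell^{-\sigma/2}$. Choosing $\ell^{-\sigma/3}\approx\Delta f$ proves the Theorem. ∎

## V. Implications for the critical region

For smooth pinning in one dimension the Theorem gives

$$\beta=\begin{cases}\dfrac32-\dfrac{\sigma}{1-\sigma},&0<\sigma<\tfrac13,\\[2mm]1,&\tfrac13\le\sigma<\tfrac12.\end{cases}$$

Cuspy pinning has the expected value $\beta=1$ throughout. At $\sigma=1/4$, for example, the two exponents are $7/6$ and $1$.

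Kolton and Jagla fitted the ratio of the two velocities to $C(\sigma)+A\,\Delta f^{1/2}$, with $C(\sigma)$ roughly proportional to $\sigma$. For equally spaced wells and $\sigma<d/3$, the ratio is instead $\Delta f^{1/2-\theta}$ up to logarithms. Its limit vanishes on this whole interval. This is compatible with their remark that the common regime could not be seen clearly for $\sigma$ below about $0.5$.

In the non-universal range, Eq. (2) has the form of Jagla's one-particle formula [6], with $1-\theta$ in place of the inverse Hurst exponent. Treating the kicks as independent would suggest $d/(d+\sigma)$ for that quantity, and so a loss of universality throughout the mean-field range. The clustering of kicks, captured by Lemma 5, restores universality at $\sigma=d/3$.

## VI. Conclusions

We have determined the velocity exponent, for constant and force-dependent rates, over the whole mean-field range in $d=1,2$ and for $\sigma<1$ in higher dimensions. The smooth exponent has no discontinuity at $\sigma=0$. It leaves the cuspy value at $\sigma=d/3$ and approaches $3/2$ continuously.

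The proof uses equal spacing of the wells. We expect the same exponents for random spacings and for strong continuous potentials, but have not proved this. We have not treated $\sigma\ge d/2$, which includes cracks and contact lines. The logarithms also leave open whether the velocity ratio has a positive limit for $\sigma\ge d/3$.

## Appendix A: Estimates for the forest

### 1. Green function

For a cube $B$ of side $r$ and any displacement $y$,

$$\|g^21_B\|_\infty\le Cr^{2\sigma}, \tag{A1}$$

$$\sum_i|g_{0,i}-g_{0,i+y}|\le C|y|^\sigma. \tag{A2}$$

The second bound holds for every $\mu>0$ and every lattice size.

To prove them, write $g=\int_0^\infty e^{-\mu t}P_t\,dt$, where $P_t=e^{t\mathcal L}$. From $1-\hat G(k)\ge c|k|^\sigma$ we get $P_t(i,j)\le N^{-1}+Ct^{-d/\sigma}$. Hence

$$g^21_B\le\frac{r^d}{N\mu^2}+\int_0^\infty t\min(1,Cr^dt^{-d/\sigma})\,dt\le Cr^{2\sigma},$$

using $2\sigma<d$ and $\mu\ge\ell^{-\sigma}$.

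The walk contains, at rate $c\rho^{-\sigma}$, jumps uniform on a cube of side $\rho$, or on the whole lattice if that is smaller. Shifting $P_t$ by $y$ therefore changes it in $\ell^1$ norm by at most $2e^{-ct\rho^{-\sigma}}+C|y|/\rho$. For $t\ge|y|^\sigma$ choose $\rho=|y|(t/|y|^\sigma)^{a}$ with $1<a<1/\sigma$. Integration gives Eq. (A2).

### 2. Proof of Lemma 2(a,b)

We use Wilson's algorithm [16]. The lines of successive sites are loop erasures of independent walks with jump rates $G_{ij}$, each stopped at the sink or on an earlier line.

Fix $B$ and put $\psi=g1_B$. By Eq. (A1), the sum of $\psi$ along a walk has mean at most $Cr^{2\sigma}$ from any start. By the Markov property it exceeds $Cn^2r^{2\sigma}$ with probability at most $2^{-n^2}$.

Start the algorithm from $n=\Lambda^k$ independent uniform sites of $B$, with $k\ge2$. A walk from $o$ hits $j$ with probability at most $2g_{oj}$. If the earlier walks satisfy the bound above, the next meets them with probability at most $\epsilon=Cn^3r^{2\sigma-d}$.

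All $n$ sites thus lie in one tree with probability at most $2\epsilon^{n-1}$. By Markov's inequality, some tree fills a fraction $3\epsilon$ of $B$ with probability at most $2N3^{-n}$. This proves (a). Thinness follows by taking $r=\Lambda^C$.

For (b), condition on the parents of all sites but $i$. They determine whether $i$ is the $k$th site on the line of $o$. If the forest is thin, the allowed parents of $i$ have weight at least $\kappa$. Summing over $i$ gives

$$\mathbb P(\operatorname{depth}(o)=k,\ \text{thin})\le\mu/\kappa.$$

So a site is *shallow*, meaning of depth at most $\kappa/(8\mu)$, with probability at most $1/4$.

Choose $r=\Lambda^C$ so that $\epsilon\le1/4$. Each sampled site is then shallow with conditional probability at most $1/2$. Almost always, at most three quarters of $B$ is shallow, which gives (b).

### 3. Proof of Lemmas 3 and 2(c)

Given $\mathcal F$, the undiscovered sites form a forest rooted at the discovered sites and the sink, with rejected pairs deleted. Let $\tilde g$ be the Green function of the corresponding absorbed walk. It is symmetric, and Wilson's algorithm gives

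$$\mathbb E[V_i1_{p(i)=j}\mid\mathcal F]=G_{ij}\sum_o\tilde g_{oi},\qquad \mathbb P(i\notin\mathcal T\mid\mathcal F)=\mu\sum_o\tilde g_{io}.$$

This proves Eq. (4). Summing it for a fresh site yields

$$e_a:=\mu\,\mathbb E[V_a\mid\mathcal F]=\mu+\mathbb E[G(a,\mathcal T^c)\mid\mathcal F].$$

By Doob's inequality, the conditional probability of not being thin almost always stays negligible. The first part of Eq. (5) follows.

Now explore only the descendants of $a$, one question at a time. Follow the martingale $\mathcal M=\mu\,\mathbb E[V_a\mid\mathcal F]$, which starts at or below $2$. Let $S$ count the positive answers.

Suppose we ask "$p(i)=j$?". Let $\pi$ be the probability of a positive answer, and $\pi_a\ge\pi$ the probability that $i$ descends from $a$. A positive answer raises the probability that $o$ descends from $a$ by $(1-\pi_a)\tilde g_{oi}/\tilde g_{ii}$. It therefore raises $\mathcal M$ by $(1-\pi_a)e_i$, with $e_i$ evaluated after the answer. Moreover,

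$$1-\pi_a\ge\mathbb P(i\notin\mathcal T\mid\mathcal F)=\tilde g_{ii}e_i\ge e_i/2.$$

Each positive answer thus raises $\mathcal M$ by an amount in $[\kappa^2/8,2]$, as long as thinness has conditional probability at least $1/2$.

For $k\ge1$, stop when that condition fails, when $\mathcal M\ge k$, or when the exploration ends. At this time $\mathbb E\mathcal M^2\le2(k+2)$. Orthogonality of martingale increments gives $\mathbb ES\lesssim k$. Level $k$ is reached with probability at most $2/k$. These two bounds prove the second part of Eq. (5), which is trivial for $k<1$.

For Lemma 2(c), first reveal the line of $a$. The same formulas hold under this conditioning. Each increment of $\mathcal M$ has the form $b(1_{\rm yes}-\pi)$, with $b=(1-\pi_a)e_i/(1-\pi)\in[0,2]$. Since $e^{\vartheta b-2\vartheta^2}\le1+\vartheta b$ for $\vartheta>0$, the process $\exp(\vartheta\mathcal M-2\vartheta^2S)$ is a supermartingale. Using dyadic $\vartheta$, almost always $\mathcal M\lesssim\sqrt{S+1}$ throughout.

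Explore generation by generation. When a generation has just been found, its members are fresh, so their number is at most $2\mathcal M/\kappa$. The total $S_n$ in the first $n$ generations therefore satisfies $S_n\lesssim n\sqrt{S_n+1}$. Hence $S_n\lesssim n^2$. ∎

## Appendix B: Roughness of the pinned state

By Lemma 1, $u[h]-gh$ has the law of $u[0]$, so take $h=0$. Fix a site $o$ and put $\varphi_i=g_{oi}$. Then

$$u_o=\sum_i\varphi_is_i,\qquad\sum_i\varphi_i=1/\mu,\qquad\sum_i\varphi_i^2\le C.$$

Use the exploration that always scans the lowest available labels. View the forest as a tree containing $\partial$, with label $q_i$ on the edge $\{i,p(i)\}$. Let $q^*_{ij}$ be the largest label on the path joining $i$ and $j$. Then

$$s_i=\sum_{j\text{ before }i}G_{ij}\,q^*_{ij}, \tag{B1}$$

where the sum includes the sink.

To see this, let $j$ be discovered before $i$. Between the two discoveries some edge of their path is available, so the scanning level never exceeds $q^*_{ij}$. When the edge labelled $q^*_{ij}$ is found, no other edge of the path is available, since it would have been found first. The other branch of the path is thus already discovered, and its end must be $j$. So the level reaches $q^*_{ij}$ between the two discoveries.

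For a pair of sites $e=\{i,j\}$, put $\varphi_e=\min(\varphi_i,\varphi_j)$. By Eqs. (B1) and (A2),

$$u_o=\sum_eG_e\varphi_eq_e^*+O(\Lambda)=\text{const}-\int_\mu^1X_\rho\,d\rho+O(\Lambda). \tag{B2}$$

Here $X_\rho$ is the sum of $G_e\varphi_e$ over pairs joined in $F_\rho$, the set of tree edges with label at most $1-\rho$. We dropped $\rho<\mu$ using $X_\rho\le1/\mu$.

We claim that $\|X_\rho-\mathbb EX_\rho\|_{2n}\lesssim1/\rho$ for integers $n\approx\Lambda^k$. Pairs with $\varphi_e\le1/N$ contribute at most one. Split the others into $O(\Lambda)$ classes $b/2<\varphi_e\le b$, and let $X$ be the contribution of one class. There are at most $C/b^2$ sites with $\varphi_i>b/2$, so $X\le C/b$. We may therefore assume $b\le\rho$.

Write $X=\sum_\pi w_\pi1_{\pi\subset F_\rho}$, a sum over paths with nonnegative weights. The components of $F_\rho$ with the sink removed almost always have height $\lesssim1/\rho$. By Lemma 2(c), their size is $\lesssim\rho^{-2}$.

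A path visits only components that contain one of its ends. So if $\pi\subset F_\rho$, the present paths sharing an edge with $\pi$ have total weight at most some $\Delta\lesssim b/\rho^2$.

The remaining part $X_\pi$ of the sum is an increasing function of the edges outside $\pi$. By the Feder–Mihail theorem [16], conditioning a weighted spanning tree to contain given edges cannot raise the mean of an increasing function of the other edges. Independent thinning preserves this property. For increasing $\Phi$, up to the exceptional event,

$$\mathbb E[1_{\pi\subset F_\rho}\Phi(X)]\le\mathbb E[1_{\pi\subset F_\rho}\Phi(X_\pi+\Delta)]\le\mathbb P(\pi\subset F_\rho)\,\mathbb E\Phi(X+\Delta).$$

As in Stein's method for concentration [17], take $\Phi(x)=(x-\mathbb EX)^{2n-1}$ and sum with weights $w_\pi$. For $\Xi=\|X-\mathbb EX\|_{2n}$ this gives

$$\Xi^{2n}\le2n\,\Delta\,\mathbb EX\,(\Xi+\Delta)^{2n-2}+1.$$

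The last term covers the exceptional event, chosen with probability below $e^{-\Lambda^{k+2}}$. Either $\Xi\le2n\Delta$, or $\Xi^2\le2en\Delta\,\mathbb EX+1$. In both cases $\Xi\lesssim1/\rho$, proving the claim. By Eq. (B2), almost always $|u_o-\mathbb Eu_o|\lesssim1$.

It remains to identify the mean. The state $u[0]$ is stable at $f=-\mu\max u[0]$. No state is stable at $f\ge\mu-\mu\min u[0]$. Otherwise, translate such a state by an integer to touch $u[0]$ from above. The first touching site in the order of Eq. (3) would be unstable. The sample threshold, and hence its median, is thus within $\lesssim\mu$ of $-\mu\,\mathbb Eu_o$. This proves Lemma 4. ∎

## Appendix C: The second ladder

Take $\mu=\varepsilon$ and $\delta=1/M\approx\Lambda^J\mu$, with $J$ large. For $t\in\mathbb R^N$ and real $w$, define

$$b_i(w)=\phi_i+1+\lfloor w-t_i\rfloor,\qquad\Theta_i(w)=\mu w+(Gb(w))_i,$$

$$\Gamma_i(t)=\inf\{w:\Theta_i(w)>(1+\mu)\phi_i\}.$$

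This is a periodic motion under the force $\mu(w-b_i)$. The well $\phi_i$ becomes unstable at $\Gamma_i$ and is left at $t_i$. Given delays $\delta_i\ge0$, we require

$$t_i=\Gamma_i(t)+\delta_i. \tag{C1}$$

The map $\Gamma$ is increasing and continuous, and

$$|(1+\mu)\Gamma_i-(Gt)_i|\le2. \tag{C2}$$

Hence Eq. (C1) has a least solution, which increases with the delays. Put $t_i^*=t_i-f_\ell/\mu$.

We want delay $0$ on marked sites and $\delta$ elsewhere, and a solution with

$$4\le t_i^*\lesssim1. \tag{C3}$$

Equation (C1) gives $\Theta_i(w-\delta_i)\le(1+\mu)b_i(w)$. With Eq. (C3),

$$f+(Gb(w-\delta_i))_i-b_i(w)\le f-\mu(t_i-3)\le0.$$

Then $b^n=b(n\delta)$ is a ladder with $\eta=1$ and vertical extent $\lesssim1$, as required.

To prove Eq. (C3), use delays $\delta_i=\epsilon\xi_i+\delta'1_{i\text{ unmarked}}$. Here $0\le\delta'\le\delta$, the $\xi_i>0$ are rationally independent, and $\epsilon$ is small. Our bounds are uniform in $\epsilon$ and pass to the limit $\epsilon\downarrow0$ by monotonicity and continuity.

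*Forest structure.* Set $p(i)=j$ if $b_j$ jumps at $\Gamma_i$, and $p(i)=\partial$ if no site does. For almost every $\delta'$, no nontrivial signed sum of distinct delays is an integer. This excludes cycles and simultaneous jumps within a tree. A root satisfies $\mu\Gamma_i=(A\phi)_i$ up to a countable set of constants. Simultaneous jumps in different trees therefore occur only for a null set of offsets.

Label a root by $\Gamma_i$ modulo one. Label any other site by the relative position of $(1+\mu)\phi_i$ inside the jump of $\Theta_i$. Renumber the wells so that $\Gamma_i=q_i$ at roots and $\Gamma_i=t_{p(i)}$ elsewhere.

The labelled forest then determines $t$ and $A\phi$. The map from labels to $A\phi$ is piecewise affine and triangular, with Jacobian $\prod_iG_{ip(i)}$. The resulting sets of offsets cover the unit torus, and their volumes sum to at most $\sum\prod_iG_{ip(i)}/\det A=1$. They must therefore tile it. The solution is almost surely unique, and its forest has the law of Section IV A.

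*Lower bound.* With positive delays only unstable sites jump, so no-passing gives $b(0)\le u[0]$. Lemma 4 then gives $t^*\ge-D$ at $\delta'=0$.

Under a small change of a generic $\delta'$, the forest and the root values of $\Gamma_i$ stay fixed. Hence $dt_i/d\delta'$ equals, almost everywhere, the number $\nu_i$ of unmarked sites on the line of $i$. The forest is independent of the marks, so almost always $\nu_i\ge\operatorname{depth}(i)/4-\Lambda^C$. Lemma 2(b) gives $G\nu\gtrsim1/\mu$.

By Markov's inequality, this almost always holds for at least half of the values $\delta'\in[0,\delta]$. Since $t$ is monotone, integration gives $Gt^*\ge\Lambda^{-C}\delta/\mu-D$ at $\delta'=\delta$. Equation (C2) and $f_\ell\le0$ give $(1+\mu)t^*\ge Gt^*-2$. For large $J$, therefore, $t^*\ge4$.

*Upper bound.* Apply the schedule of Section IV B with $\alpha=0$ and a larger mass $\mu'=\Lambda^C\delta$. It gives a configuration $u'$ of width at most $2D$ and, by Eq. (12), integer jump times $1\le n_i\le1/(2\delta)$. At force $f'=f_\ell+(D+2)\mu'$, site $i$ is unstable once all sites with $n_j<n_i$ have jumped.

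Let $k$ be the least integer with $\mu(k-\max u')\ge f'$, and put

$$t_i'=\phi_i-u_i'+k+2\delta n_i.$$

In the motion defined by $t'$, each site becomes unstable at least $2\delta$ before it jumps. Thus $\Gamma_i(t')+\delta_i\le t'_i$, and the least solution satisfies $t\le t'\le f_\ell/\mu+\Lambda^C$. This completes Eq. (C3). ∎
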